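\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\sc Proof}: }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\BR}{{\mathbb R^3}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\hp}{H_{\rm p}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hhh}{\mathcal H}
\newcommand{\FF}{\mathscr F}
\newcommand{\add}{a^\dagger}

\begin{document}

\title{\sc A sharp infrared criterion for the Nelson model with variable mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent keywords: Nelson model, infrared divergence, static space-time, Green function, ground states

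\begin{abstract}
\noindent
The Nelson model on a static space-time is considered, with a bounded variable mass term $v$ and a compactly supported nonnegative charge. Let $G$ be the Green function of the static field equation. For every confining potential and every nonzero coupling constant, it is shown that a ground state exists if and only if $\int G(x,0)^2\ab{x}^{-1}dx<\infty$. The criterion remains true under the binding condition when $v$ vanishes at infinity. For the flat metric and $v=\lambda/(|x|^2\log|x|)$ at infinity it reads $\lambda>1/2$. For the flat metric and general $v$ it holds whenever the binding energy exceeds $\frac18\limsup_{|x|\to\infty}|v(x)|$, and the constant $\frac18$ is optimal.
\end{abstract}

\section{Introduction}
\subsection{Preliminaries}
A particle coupled to a scalar field is surrounded by its static potential. If this potential contains infinitely many soft bosons, one expects no ground state in Fock space. For the standard massless Nelson model \cite{Nel} with charge density $\rho$ and a bound particle, this picture is well established. A ground state exists if $\int|\hat\rho(k)|^2|k|^{-3}dk$ is finite \cite{Spo,Ger}, and there is none if the total charge is nonzero \cite{LMS,DG,Hir,Pan}. The model without ultraviolet cutoff is treated in \cite{HM}.

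G\'erard, Hiroshima, Panati and Suzuki \cite{GHPS1} raised the same question on a static space-time. The Hamiltonian is
\begin{equation}
H=\hp+d\Gamma(\omega)+\alpha\,\phi(\omega^{-1/2}\rho_X),\qquad \omega=\sqrt{h_0+v}.
\end{equation}
Here $\hp$ is a Schr\"odinger operator with potential $V$, $\rho_X$ is the charge density of the particle at $X$, $h_0$ is an elliptic operator, and $v(x)$ plays the role of the squared mass. They obtained the following results.
\begin{description}
\item[(1)] Let $h_0=-\Delta$, let $v$ be small and $O(|x|^{-\beta})$ with $\beta>3$, and let $V$ grow at least like a power. Then there is no ground state \cite[Theorem 4.7]{GHPS1}. The condition on $v$ was weakened in \cite{GHPS4}.
\item[(2)] If $0\le v\le C\ab{x}^{-2-\epsilon}$ and $V\ge C^{-1}\ab{X}^{2\delta}$ with $\delta>0$, there is no ground state \cite{GHPS3}.
\item[(3)] If $v\ge C^{-1}\ab{x}^{-2}$ and $V\ge C^{-1}\ab{X}^{2\delta}-C$ with $\delta>3/2$, there is a ground state \cite[Theorem 4.1]{GHPS2}. That paper also discusses the replacement of confinement by a binding condition.
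\end{description}
Here $\ab{x}=(1+|x|^2)^{1/2}$. To our knowledge (2) and (3) are the best results available. They identify the critical power of $|x|$. They do not decide the masses in between, nor masses which are large in some regions and small in others.

In this paper we give a necessary and sufficient condition. Let $G$ be the Green function of $h_0+v$. Let $E$ be the bottom of the spectrum of $H$, let $\Sigma$ be the ionization threshold, and put $v_\infty=\limsup_{|x|\to\infty}|v(x)|$. Suppose for simplicity that the charge is nonnegative with compact support. We prove in Theorem \ref{main} that, for every $\alpha\ne0$,
\begin{equation}\label{crit}
H\mbox{ has a ground state}\quad\Longleftrightarrow\quad\int_\BR\frac{G(x,0)^2}{\ab{x}}\,dx<\infty,
\end{equation}
provided that
\begin{equation}\label{bind}
\Sigma-E>\kappa\,v_\infty .
\end{equation}
The constant $\kappa$ depends only on the ellipticity constants, and $\kappa=1/8$ in the flat case. The implication from left to right does not need \eqref{bind}.

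Condition \eqref{bind} holds whenever $V(X)\to\infty$, however slowly. If $v$ vanishes at infinity, it is the usual binding condition $\Sigma>E$. One might expect $\Sigma>E$ to suffice for every bounded $v$. This is false: Theorem \ref{optimal} shows that $1/8$ cannot be lowered.

The criterion contains (2) and (3), see Proposition \ref{old}. For a large class of masses between these two regimes we evaluate it. In the flat case it becomes
\begin{equation}
\int_1^\infty\exp\Big(-\frac1{2\pi}\int_{|y|<r}\frac{v(y)}{|y|}\,dy\Big)\frac{dr}r<\infty,
\end{equation}
with no symmetry or sign condition on $v$ (Theorem \ref{explicit}). In particular the transition occurs at $v=1/(2|x|^2\log|x|)$.

We keep an ultraviolet cutoff throughout. We do not treat general charges of variable sign, the case of equality in \eqref{bind}, or the best value of $\kappa$ for non-flat metrics.

\subsection{Strategy}
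The proofs of absence in \cite{GHPS1,GHPS3} follow the path space method of \cite{LMS} and compare the pair potential with that of the free field. We use the pull-through formula instead, as Derezi\'nski and G\'erard \cite{DG} did for a class of models containing the standard one. Applied to the one-boson component of a ground state, it says that
\begin{equation}\label{idea}
\int_0^\infty dt\int dX\,n_t(X)\,\omega^{-1/2}e^{-t\omega}\rho_X\in L^2(\BR),
\end{equation}
where $n_t\ge0$ converges to the particle density as $t\to\infty$. All factors in \eqref{idea} are positive in position space. Hence we may discard large $X$, and Harnack's inequality gives $\omega^{-3/2}\rho_0\in L^2(\BR)$. No information on the long time behavior of the heat kernel is needed.

For existence we follow the scheme of massive approximation and compactness, see \cite{Ger,GLL}. The difficulty is that $\|\omega^{-3/2}\rho_X\|$ can grow exponentially in $X$. We bound the rate of growth in terms of $v_\infty$. We then use the exponential localization of low energy states \cite{Gri} twice, once for the approximate ground state and once inside the resolvent of the pull-through formula. The second use is what gives the optimal constant. The passage from $\omega^{-3/2}\rho_0$ to the Green function rests on Hardy's inequality and a dyadic interpolation argument.

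Section 2 defines the model. Section 3 contains the estimates on the one-boson operator. We prove absence of ground states in Section 4, and existence and the main theorem in Section 5. Section 6 gives the explicit criteria and the counterexample.

\section{The Nelson model on a static space-time}
Scalar products are antilinear in the first argument, and $C$ denotes positive constants which may change from line to line. We fix $\Lambda\ge1$ and call $\Lambda=1$ the {\it flat case}.

\subsection{Particle}
\begin{assumption}\label{AP}{\bf (Assumptions on the particle)}
$A(X)$ is a measurable real symmetric matrix with $\Lambda^{-1}\le A\le\Lambda$. The potential $V=V_+-V_-$ has $V_+\in L^1_{\rm loc}(\BR)$, and $V_-$ is infinitesimally form bounded with respect to $-\Delta$.
\end{assumption}
The particle Hamiltonian is the form sum $\hp=-\frac12\nabla\cdot A\nabla+V$ on $L^2(\BR)$. It satisfies $-\Delta\le C(\hp+C)$, and $e^{-t\hp}$ preserves positivity.

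\subsection{Dispersion relation}
As in \cite{GHPS2,GHPS3} we take $h_0=-c^{-1}\nabla\cdot B\nabla c^{-1}$ and $h=h_0+v$. Precisely, $h$ is the operator on $L^2(\BR)$ associated with the form
$$q(f)=\int\Big(\overline{\nabla(f/c)}\cdot B\nabla(f/c)+v|f|^2\Big)dx,\qquad f/c\in H^1(\BR).$$

\begin{assumption}\label{AF}{\bf (Assumptions on the field)}
$B(x)$ is a measurable real symmetric matrix and $c(x)$ a continuous function, with $\Lambda^{-1}\le B\le\Lambda$ and $\Lambda^{-1}\le c\le\Lambda$. The function $v$ is real, measurable and bounded, and
\begin{equation}\label{coer}
q(f)\ge C^{-1}\|\nabla(f/c)\|^2.
\end{equation}
\end{assumption}
Condition \eqref{coer} is automatic if $v\ge0$. Put $\omega=h^{1/2}$. Then $\ker\omega=\{0\}$, and the inequalities of Sobolev and Hardy give
\begin{equation}\label{SH}
\|\omega^{-1}f\|\le C\|f\|_{6/5},\qquad h\ge C^{-1}\ab{x}^{-2}.
\end{equation}
We set $\|\omega^{-s}f\|=\infty$ when $f\notin D(\omega^{-s})$.

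Let $p_t(x,y)$ and $p^0_t(x,y)$ be the kernels of $e^{-th}$ and $e^{-th_0}$. We use the classical Gaussian bounds and the parabolic Harnack inequality for the equation $c^2\partial_tU=\nabla\cdot B\nabla U-c^2vU$, in the following form. See \cite{AS,PE,SC}.

\begin{proposition}\label{heat}
The kernels are continuous, symmetric and strictly positive. Moreover:
\begin{description}
\item[(1)] $C^{-1}t^{-3/2}e^{-C|x-y|^2/t}\le p_t^0(x,y)\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}$, and $p_t\le e^{t\|v\|_\infty}p_t^0$.
\item[(2)] For each $b\ge0$ there is $K_b>1$, depending only on $b$ and $\Lambda$, with the following property. If $L>0$, $t\ge L^2$, $|x-y|\le L$, and $L^2|v|\le b$ on the ball of radius $4L$ about $x$, then
$$p_t(x,z)\le K_b\,p_{t+L^2}(y,z)\quad\mbox{for all }z.$$
\end{description}
\end{proposition}

The operators $e^{-t\omega}$ and $\omega^{-1/2}$ are integrals of $e^{-sh}$ against positive weights, so they preserve positivity. For $0\le\xi\in L^2(\BR)$ we write $h^{-1}\xi=\int_0^\infty e^{-th}\xi\,dt$. This is the increasing limit of $(h+s)^{-1}\xi$ as $s\downarrow0$. The Green function is $G(x,y)=\int_0^\infty p_t(x,y)dt$.

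\subsection{Cutoff functions}
Two kinds of cutoff appear in the earlier papers, and we treat them together. Let $\sigma$ be a probability measure on $\BR$ and $\sigma_X$ its translate by $X$. Put
$$\theta_X=e^{-h}\sigma_X=\int p_1(\cdot,X+y)\,\sigma(dy).$$
These functions are positive and bounded in $L^1\cap L^\infty$, uniformly in $X$. By \eqref{SH},
\begin{equation}\label{theta}
\sup_X\big(\|\theta_X\|+\|\omega^{-1}\theta_X\|\big)<\infty.
\end{equation}
The charge density is $\rho_X=\chi(\omega)\sigma_X$. More precisely, the coupling function $\omega^{-1/2}\rho_X$ is defined as
$$u_X=\big(\omega^{-1/2}\chi(\omega)e^{\omega^2}\big)\theta_X,$$
where the bracket is a single function of $\omega$.

\begin{assumption}\label{AC}{\bf (Assumptions on the cutoff)}
$\chi$ is a real bounded Borel function with $\inf_{[0,\epsilon_0]}|\chi|>0$ for some $\epsilon_0>0$. The map $X\mapsto u_X\in L^2(\BR)$ is well defined, bounded and continuous.
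\end{assumption}

\begin{example}{\rm
(1) Let $\chi=1$ and $\sigma=\rho\,dx$ with $0\le\rho\in L^1\cap L^2$. Then $\rho_X=\rho(\cdot-X)$, as in \cite{GHPS2,GHPS3}. The assumption follows from \eqref{SH}.

(2) Let $\sigma=\delta_0$. Then $\rho_X=\chi(\omega)\delta_X$, which is the cutoff of \cite{GHPS1} for radial $\chi$. Since $\|p_t(\cdot,X)\|\le C\max(1,t^{-3/4})$, the map $X\mapsto(1+h)^{-1}\delta_X\in L^2$ is bounded and continuous. So the condition on $u_X$ holds if $|\chi(s)|\le C(1+s)^{-2}$. This includes the sharp cutoff. For non-radial $\chi$ see Remark \ref{nonradial}.
}\end{example}

\begin{definition}{\bf (Infrared regularity)}
{\rm The model is {\it infrared regular} if $\|\omega^{-3/2}\theta_0\|<\infty$, or equivalently $\|\omega^{-1}u_0\|<\infty$.}
\end{definition}
We call $\sigma$ {\it localized} if it has compact support or a density which is $O(\ab{x}^{-3-\epsilon})$ for some $\epsilon>0$. In both cases $\theta_0\le C\ab{x}^{-3-\epsilon}$.

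\subsection{The Hamiltonian}
Assumptions \ref{AP}, \ref{AF} and \ref{AC} are in force from now on. Let $\FF$ be the boson Fock space over $L^2(\BR)$, with vacuum $\Omega$ and number operator $N$. We use the convention $[a(f),\add(g)]=(f,g)$, and put $\phi(f)=(\add(f)+a(f))/\sqrt2$ and $\hf=d\Gamma(\omega)$. On $\hhh=L^2(\BR;\FF)$ define
$$H=H_0+\alpha\,\phi(u_X),\qquad H_0=\hp\otimes1+1\otimes\hf,\qquad\alpha\in\mathbb R.$$
By \eqref{theta} and Assumption \ref{AC}, $\sup_X\|\omega^{-1/2}u_X\|<\infty$. Hence $\phi(u_X)$ is bounded relative to $\hf^{1/2}$, $H$ is self-adjoint on $D(H_0)$, and
\begin{equation}\label{lower}
H\ge\hp-\frac{\alpha^2}2\sup_X\|\omega^{-1/2}u_X\|^2 .
\end{equation}
Let $E$ be the bottom of the spectrum of $H$. With $\Psi$ ranging over the form domain, put
$$\Sigma=\lim_{R\to\infty}\inf\big\{(\Psi,H\Psi)\ \big|\ \|\Psi\|=1,\ \Psi(X)=0\mbox{ for }|X|<R\big\}.$$
By \eqref{lower}, $\Sigma=\infty$ if $V(X)\to\infty$.

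For $\mu\ge0$ let $H_\mu=H+\mu N$, let $E_\mu$ be the bottom of its spectrum, and put $\bar H_\mu=H_\mu-E_\mu$. For $\mu=0$ we write $\bar H=H-E$, keeping the symbol $H_0$ for the free Hamiltonian. Since $D(H_0)\cap D(N)$ is a core for $H$, we have $E_\mu\downarrow E$ as $\mu\downarrow0$. Let $\mathcal D=\bigcup_n{\rm Ran}\,1_{[1/n,n]}(\omega)$.

\begin{lemma}\label{pull}{\bf (Pull-through formula)}
Let $\mu\ge0$, $\Psi\in D(\bar H_\mu^2)$, $\Phi\in\hhh$ and $f\in\mathcal D$. Put $f_t=e^{-t(\omega+\mu)}f$ and $\Phi_t=e^{-t\bar H_\mu}\Phi$. Then
$$(a(f)\Psi,\Phi)=\int_0^\infty\Big\{(a(f_t)\bar H_\mu\Psi,\Phi_t)-\frac\alpha{\sqrt2}\big(\Psi,(u_X,f_t)\Phi_t\big)\Big\}dt.$$
\end{lemma}
\proof
The relation $[\bar H_\mu,\add(f)]=\add((\omega+\mu)f)+\frac\alpha{\sqrt2}(u_X,f)$ holds in the sense of forms on $D(\bar H_\mu)$. It shows that the integrand equals $-\frac d{dt}(a(f_t)\Psi,\Phi_t)$. Since $\|a(f_t)\Psi\|\le\|\omega^{-1/2}f_t\|\,\|\hf^{1/2}\Psi\|$, and likewise for $\bar H_\mu\Psi$, all terms decay exponentially in $t$.
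\qed

\section{Heat kernels and the Green function}
The identity
\begin{equation}\label{mellin}
\|\omega^{-3/2}f\|^2=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}(f,e^{-th}f)\,dt
\end{equation}
shows that $0\le f_1\le f_2$ implies $\|\omega^{-3/2}f_1\|\le\|\omega^{-3/2}f_2\|$. It also shows that infrared regularity is preserved when $v$ increases, because $p_t$ then decreases.

\subsection{Dependence on the position of the particle}
\begin{lemma}\label{harnack}
\begin{description}
\item[(1)] For each $r>0$ there is $C$ such that $p_1(x,\cdot)\le Cp_2(y,\cdot)$ whenever $|x-y|\le r$.
\item[(2)] There is $\kappa_1=\kappa_1(\Lambda)$, with $\kappa_1(1)=1$, such that for each $\beta>\kappa_1\sqrt{v_\infty}$,
$$p_1(x,\cdot)\le C_\beta\,e^{\beta|x-y|}\,p_{1+\tau}(y,\cdot),\qquad x,y\in\BR.$$
Here $\tau\ge0$ depends on $x$ and $y$ only through $|x-y|$.
\end{description}
\end{lemma}
\proof
For (1), take an integer $n\ge r^2$ and apply Proposition \ref{heat} (2) $n$ times along the segment from $x$ to $y$, with $L=n^{-1/2}$.

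For (2), let $m>\sqrt{v_\infty}$ and choose $R$ with $|v|\le m^2$ outside the ball of radius $R$ about $0$. Put $L=1/m$ and $r=|x-y|$. At the cost of a constant we first increase the time from $1$ to an integer larger than $L^2$, keeping $x$ fixed. We then divide the segment into $\lceil r/L\rceil$ equal steps and apply Proposition \ref{heat} (2) to each. If there are several steps, each is longer than $L/2$. So the number of steps starting within distance $R+4L$ of the origin is bounded independently of $x$ and $y$. Every other step costs the factor $K_1$. The total factor is at most $CK_1^{mr}$, and we may take $\kappa_1=\log K_1$.

Now let $\Lambda=1$. A Brownian bridge of duration $s$ has, at time $s'$, a density bounded by $C\min(s',s-s')^{-3/2}$. The expected time it spends in the ball of radius $R$ is therefore bounded, uniformly in $s$ and in the end points. The Feynman--Kac formula and Jensen's inequality give
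$$p_s(y,x')\ge C^{-1}s^{-3/2}\exp\Big(-\frac{|y-x'|^2}{4s}-m^2s\Big).$$
Taking $s=(r+1)/(2m)$ and using (1), we obtain
$$p_{s+2}(y,z)\ge\int_{|x'-x|\le1}p_s(y,x')p_2(x',z)\,dx'\ge C^{-1}(r+1)^{-3/2}e^{-mr}p_1(x,z).$$
This proves (2) with $\kappa_1=1$.
\qed

\begin{lemma}\label{growth}
Suppose that the model is infrared regular and $\beta>\kappa_1\sqrt{v_\infty}$. Then
$$\lim_{\epsilon\downarrow0}\ \sup_X\,e^{-\beta|X|}\,\|1_{[0,\epsilon]}(\omega)\omega^{-1}u_X\|=0.$$
\end{lemma}
\proof
Integrating Lemma \ref{harnack} (2) against $\sigma$ gives $\theta_X\le Ce^{\beta|X|}e^{-\tau h}\theta_0$. Since $e^{-th}$ preserves positivity and $h\ge0$, it follows that
$$(\theta_X,e^{-th}\theta_X)\le Ce^{2\beta|X|}(\theta_0,e^{-th}\theta_0).$$
For $0<s\le\epsilon$ we have $s^{-3}\le C\int_{\epsilon^{-2}}^\infty t^{1/2}e^{-ts^2}dt$. Hence, for $\epsilon\le1$,
$$\|1_{[0,\epsilon]}(\omega)\omega^{-1}u_X\|^2\le Ce^{2\beta|X|}\int_{\epsilon^{-2}}^\infty t^{1/2}(\theta_0,e^{-th}\theta_0)\,dt .$$
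By \eqref{mellin} the integral tends to zero.
\qed

\subsection{The static potential}
\begin{lemma}\label{static}
Let $\xi\ge0$ with $\ab{x}^{3/2}\xi\in L^2(\BR)$, and let $g=h^{-1}\xi$. Then, with $C$ independent of $\xi$,
$$C^{-1}\int\frac{g^2}{\ab{x}}\,dx\le\|\omega^{-3/2}\xi\|^2\le C\int\Big(\frac{g^2}{\ab{x}}+\ab{x}^3\xi^2\Big)dx.$$
\end{lemma}
\proof
Let $f=(h+s)^{-1}\xi$ with $s>0$. As $s\downarrow0$ we have $f\uparrow g$ and $\|\omega^{1/2}f\|\uparrow\|\omega^{-3/2}\xi\|$. By \eqref{SH} and the operator monotonicity of the square root, $\omega\ge C^{-1}\ab{x}^{-1}$. This gives the lower bound.

For the upper bound take a smooth partition of unity $\sum_{j\ge0}\zeta_j=1$, with $\zeta_j\ge0$ supported in $\{2^{j-1}\le\ab{x}\le2^{j+1}\}$ and $|\nabla\zeta_j|\le C2^{-j}$. Put $f_j=\zeta_jf$. Testing $(h+s)f=\xi$ against $\zeta_j^2f$ yields
$$\|\omega f_j\|^2\le(\zeta_j^2f,\xi)+\int\nabla\zeta_j\cdot B\nabla\zeta_j\,(f/c)^2dx .$$
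So the numbers $b_j=(2^{-j}\|f_j\|^2+2^j\|\omega f_j\|^2)^{1/2}$ satisfy
$$\sum_jb_j^2\le C\int\Big(\frac{f^2}{\ab{x}}+\ab{x}f\xi\Big)dx\le C\int\Big(\frac{g^2}{\ab{x}}+\ab{x}^3\xi^2\Big)dx .$$
For $j\le k$ we have $|(f_j,\omega f_k)|\le\|f_j\|\,\|\omega f_k\|\le2^{-(k-j)/2}b_jb_k$. Summing over $j$ and $k$ gives $\|\omega^{1/2}f\|^2\le C\sum_jb_j^2$.
\qed

\begin{proposition}\label{green}
\begin{description}
\item[(1)] If $\sigma$ is localized, the model is infrared regular if and only if $\int(h^{-1}\theta_0)^2\ab{x}^{-1}dx<\infty$.
\item[(2)] For any $\sigma$, infrared regularity implies $\int G(x,0)^2\ab{x}^{-1}dx<\infty$. The converse holds if $\sigma$ has compact support.
\end{description}
\end{proposition}
\proof
Part (1) is Lemma \ref{static} with $\xi=\theta_0$. For (2) let $\xi=p_1(\cdot,0)$. The difference $G(\cdot,0)-h^{-1}\xi=\int_0^1p_t(\cdot,0)dt$ belongs to $L^2(\BR)$. So by Lemma \ref{static} the condition on $G$ is equivalent to $\|\omega^{-3/2}\xi\|<\infty$. Lemma \ref{harnack} (1) gives $\xi\le Ce^{-h}\theta_0$, and also $\theta_0\le Ce^{-h}\xi$ if $\sigma$ has compact support. Now use the monotonicity noted after \eqref{mellin}.
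\qed

\section{Absence of ground states}
Identify $\FF$ with $L^2(\mathscr Q)$ by the Schr\"odinger representation over the real functions in $L^2(\BR)$, see \cite[Chapter I]{Sim}. Then $\Omega=1$, the semigroup $e^{-tH_0}$ preserves positivity, and $\phi(u_X)$ is a multiplication operator because $u_X$ is real. If $\phi(u_X)$ is truncated at $\pm n$, the resulting semigroup preserves positivity by the Trotter formula. The truncated Hamiltonians are uniformly bounded below and converge to $H$ on $D(H_0)$. Hence $e^{-tH}$ preserves positivity on $L^2(\BR\times\mathscr Q)$.

Fix a strictly positive unit vector $\varphi\in L^2(\BR)$, and put
$$\eta=\varphi\otimes\Omega,\qquad\eta_t=e^{-t\bar H}\eta,\qquad\psi=\lim_{t\to\infty}\eta_t=1_{\{0\}}(\bar H)\eta,$$
$$n_t(X)=(\psi(X),\eta_t(X))_\FF,\qquad\Theta_t=\int n_t(X)\,\theta_X\,dX .$$
Then $n_t\ge0$, $\int n_t\,dX\le1$, and $n_t\to\|\psi(\cdot)\|_\FF^2$ in $L^1(\BR)$. If $\Psi$ is a ground state, so is $|\Psi|$, and $(\eta,|\Psi|)>0$. Thus $H$ has a ground state if and only if $\psi\ne0$.

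\begin{lemma}\label{key}
Let $\alpha\ne0$. There is $C$ with the following property. If $T\ge0$ and $0\le\xi\le e^{-h}\Theta_t$ for all $t\ge T$, then $\|\omega^{-3/2}e^{-T\omega}\xi\|\le C$.
\end{lemma}
\proof
For $f\in D(\omega^{-1})$ put
$$\ell(f)=\int_0^\infty(\Theta_t,\omega^{-1/2}e^{-t\omega}f)\,dt .$$
By \eqref{theta} the integrand is bounded by $C\min(\|f\|,t^{-3/2}\|\omega^{-1}f\|)$. So $\ell$ is continuous in the graph norm of $\omega^{-1}$. We claim that
\begin{equation}\label{ell}
|\ell(f)|\le C\|f\|.
\end{equation}
It suffices to consider $f\in\mathcal D$. If $f$ has spectral support in $[\epsilon_0,\infty)$, the claim follows from $\|\Theta_t\|\le C$. If it has spectral support in $(0,\epsilon_0]$, put $\tilde f=\chi(\omega)^{-1}e^{-h}f$. Lemma \ref{pull} with $\mu=0$, $\Psi=\psi$ and $\Phi=\eta$ gives
$$-\frac\alpha{\sqrt2}\,\ell(f)=(a(\tilde f)\psi,\eta)=(\psi,\varphi\otimes\add(\tilde f)\Omega).$$
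The right-hand side is bounded by $\|\tilde f\|\le C\|f\|$. This proves \eqref{ell}.

Now let $0\le f\in L^{6/5}\cap L^2$ and $T'>T$. Both $f$ and $\xi$ belong to $D(\omega^{-1})$ by \eqref{SH}. The integrand of $\ell(e^{-h}f)$ is nonnegative, so
$$\Big(\int_T^{T'}\omega^{-1/2}e^{-t\omega}\xi\,dt,\ f\Big)\le\ell(e^{-h}f)\le C\|f\|.$$
The first vector in the scalar product is a nonnegative function, and the admissible $f$ are dense among nonnegative $L^2$ functions. Therefore $\|\omega^{-3/2}(e^{-T\omega}-e^{-T'\omega})\xi\|\le C$. Let $T'\to\infty$.
\qed

\begin{theorem}\label{absence}
If $\alpha\ne0$ and $H$ has a ground state, then the model is infrared regular.
\end{theorem}
\proof
Since $\psi\ne0$, there are $r$ and $T$ such that $\int_{|X|\le r}n_t\,dX\ge C^{-1}$ for all $t\ge T$. By Lemma \ref{harnack} (1), $\theta_0\le Ce^{-h}\theta_X$ for $|X|\le r$. Hence $\theta_0\le Ce^{-h}\Theta_t$ for $t\ge T$. Lemma \ref{key} gives $\|\omega^{-3/2}e^{-T\omega}\theta_0\|<\infty$, and therefore $\|\omega^{-3/2}\theta_0\|<\infty$.
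\qed

\begin{remark}\label{nonradial}{\rm
The cutoff in \cite{GHPS1} need not be radial. In the spectral representation used there, $\omega=|k|$ and $u_X(k)=|k|^{-1/2}\chi(k)\overline{\Psi(k,X)}$, where $\Psi(k,X)$ are generalized eigenfunctions. Suppose that $\Psi$ is bounded, and that $\chi(k)\to\chi(0)\ne0$ and $\Psi(k,X)\to\Psi_0(X)>0$ as $k\to0$. Under the hypotheses of \cite[Theorem 4.7]{GHPS1} the Born series gives these properties of $\Psi$, with $|\Psi_0-1|<1$.

In this case absence of ground states follows for all $V$ and all $\alpha\neq0$ without positivity, essentially as in \cite{DG}. If there is a ground state, choose any $\eta\in D(N^{1/2})$ with $\psi\ne0$. By Lemma \ref{pull} the function
$$k\mapsto\int_0^\infty dt\,e^{-t|k|}\int n_t(X)\overline{u_X(k)}\,dX$$
is square integrable. But its product with $|k|^{3/2}$ tends to $\chi(0)\int\|\psi(X)\|^2\Psi_0(X)dX\ne0$ as $k\to0$, a contradiction.
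}\end{remark}

\section{Existence of ground states}
\subsection{Localization of the particle}
The next lemma is Griesemer's decay estimate \cite{Gri}. We include a proof because we need uniformity in $\mu$.

\begin{lemma}\label{decay}
Let $\gamma>0$ and $\Lambda\gamma^2/2<\Sigma-E$. There are $\delta>0$ and $C$ such that $P_\mu=1_{[0,\delta]}(\bar H_\mu)$ satisfies $\|e^{\gamma|X|}P_\mu\|\le C$ for all small $\mu>0$.
\end{lemma}
\proof
Choose $\delta$ with $S=E+\Lambda\gamma^2/2+3\delta<\Sigma$. Take a smooth partition $j_1^2+j_2^2=1$, with $j_1$ supported in $|X|\le R$ and $j_2$ in $|X|\ge R/2$. The IMS formula $H=j_1Hj_1+j_2Hj_2+O(R^{-2})$ shows that $H+W\ge S$ for $W=b1_{\{|X|\le R\}}$, if $R$ and $b$ are large. Let $\mu$ be so small that $E_\mu\le E+\delta$. Then $L=\bar H_\mu+W\ge\Lambda\gamma^2/2+2\delta$.

Let $F=\gamma\min(|X|,n)$. On the form domain of $L$,
$${\rm Re}\,(e^{2F}\Phi,L\Phi)=\big(e^F\Phi,(L-\tfrac12\nabla F\cdot A\nabla F)e^F\Phi\big)\ge2\delta\|e^F\Phi\|^2.$$
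Hence $\|e^Fe^{-tL}e^{-F}\|\le e^{-2\delta t}$. The operator $e^{-tL}e^{t\bar H_\mu}P_\mu$ tends to zero as $t\to\infty$, and differentiating it gives
$$P_\mu=\int_0^\infty e^{-tL}\,W\,e^{t\bar H_\mu}P_\mu\,dt .$$
Therefore $\|e^FP_\mu\|\le be^{\gamma R}/\delta$. Let $n\to\infty$.
\qed

\subsection{The number of bosons and compactness}
Put $\kappa=\Lambda\kappa_1^2/8$, with $\kappa_1$ from Lemma \ref{harnack}. In the flat case $\kappa=1/8$.

\begin{theorem}\label{existence}
If the model is infrared regular and $\Sigma-E>\kappa v_\infty$, then $H$ has a ground state in $D(N^{1/2})$.
\end{theorem}
\proof
By hypothesis there is $\gamma$ with $2\gamma>\kappa_1\sqrt{v_\infty}$ and $\Lambda\gamma^2/2<\Sigma-E$. Let $\delta$ and $P_\mu$ be as in Lemma \ref{decay}. For small $\mu>0$ choose a unit vector $\psi_\mu\in{\rm Ran}\,1_{[0,\mu^2]}(\bar H_\mu)$. Then
\begin{equation}\label{approx}
\|e^{\gamma|X|}\psi_\mu\|\le C,\qquad(\psi_\mu,H\psi_\mu)\to E\quad(\mu\downarrow0).
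\end{equation}

Define $\mathbf a:D(N^{1/2})\to\hhh\otimes L^2(\BR)$ by $(\mathbf a\Psi,\Phi\otimes f)=(a(f)\Psi,\Phi)$. For every orthogonal projection $\Pi$ on $L^2(\BR)$ we have $\|(1\otimes\Pi)\mathbf a\Psi\|^2=(\Psi,d\Gamma(\Pi)\Psi)$. Define $u:\hhh\to\hhh\otimes L^2(\BR)$ by $(u\Psi)(X)=\Psi(X)\otimes u_X$, and put
$$R_\mu=\big(\bar H_\mu\otimes1+1\otimes(\omega+\mu)\big)^{-1}=\int_0^\infty e^{-t\bar H_\mu}\otimes e^{-t(\omega+\mu)}dt .$$
Lemma \ref{pull} says that $\mathbf a\psi_\mu=R_\mu(\mathbf a\bar H_\mu\psi_\mu-\frac\alpha{\sqrt2}u\psi_\mu)$. From $\mu N\le H_\mu-E$ we get $\|\mathbf a\bar H_\mu\psi_\mu\|\le C\mu^{3/2}$. Since $\|R_\mu\|\le\mu^{-1}$,
\begin{equation}\label{PT}
\mathbf a\psi_\mu=-\frac\alpha{\sqrt2}R_\mu u\psi_\mu+O(\mu^{1/2}).
\end{equation}
Split $u=u^<+u^>$, where $u_X^<=1_{[0,\epsilon]}(\omega)u_X$.

{\it Soft bosons.} On the range of $(1-P_\mu)\otimes1$ we have $R_\mu\le\delta^{-1}$. This part of $R_\mu u^<\psi_\mu$ has norm at most $\delta^{-1}\sup_X\|u_X^<\|\le C\epsilon^{1/2}$. The remaining part has norm at most
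$$\|(P_\mu\otimes(\omega+\mu)^{-1})u^<\psi_\mu\|\le\|e^{\gamma|X|}P_\mu\|\cdot\sup_Xe^{-2\gamma|X|}\|\omega^{-1}u_X^<\|\cdot\|e^{\gamma|X|}\psi_\mu\| .$$
By Lemma \ref{decay} and Lemma \ref{growth} with $\beta=2\gamma$,
\begin{equation}\label{soft}
\lim_{\epsilon\downarrow0}\ \sup_\mu\|R_\mu u^<\psi_\mu\|=0 .
\end{equation}
Also $\|R_\mu u^>\psi_\mu\|\le C/\epsilon$. Fixing one small $\epsilon$, we conclude from \eqref{PT} that
\begin{equation}\label{number}
\sup_\mu\,(\psi_\mu,N\psi_\mu)<\infty.
\end{equation}

{\it The other bosons.} Let $\Pi_n$ be finite rank orthogonal projections on $L^2(\BR)$ converging strongly to $1$, and let $\Pi_n^\perp=1-\Pi_n$. By \eqref{approx},
$$\|(1\otimes\Pi_n^\perp)R_\mu u^>\psi_\mu\|\le C\int_0^\infty\sup_Xe^{-\gamma|X|}\|\Pi_n^\perp e^{-t\omega}u_X^>\|\,dt .$$
The vectors $e^{-\gamma|X|}u_X^>$ form a relatively compact set, by Assumption \ref{AC}. So the integrand tends to zero as $n\to\infty$, and it is dominated by $Ce^{-\epsilon t}$. Together with \eqref{PT} and \eqref{soft} this gives
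\begin{equation}\label{tight}
\lim_{n\to\infty}\limsup_{\mu\downarrow0}\,(\psi_\mu,d\Gamma(\Pi_n^\perp)\psi_\mu)=0 .
\end{equation}

{\it Conclusion.} The projection $Q_n=\Gamma(\Pi_n)1_{[0,n]}(N)$ on $\FF$ has finite rank, and $1-Q_n\le d\Gamma(\Pi_n^\perp)+N/n$. By \eqref{approx}, \eqref{number} and \eqref{tight},
$$\lim_{n\to\infty}\limsup_{\mu\downarrow0}\|\psi_\mu-(1_{\{|X|\le n\}}\otimes Q_n)\psi_\mu\|=0 .$$
By \eqref{lower} the family $\psi_\mu$ is bounded in $H^1(\BR;\FF)$. So for fixed $n$ the vectors $(1_{\{|X|\le n\}}\otimes Q_n)\psi_\mu$ form a relatively compact set, by Rellich's theorem. Hence $\psi_\mu$ converges in norm along a sequence $\mu\downarrow0$. By \eqref{approx}, \eqref{number} and lower semicontinuity, the limit is a ground state in $D(N^{1/2})$.
\qed

Theorems \ref{absence} and \ref{existence} and Proposition \ref{green} together give our main result.

\begin{theorem}\label{main}{\bf (Infrared criterion)}
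Suppose Assumptions \ref{AP}, \ref{AF} and \ref{AC}. Let $\alpha\ne0$ and $\Sigma-E>\kappa v_\infty$. The last condition holds in particular if $V(X)\to\infty$, or if $v(x)\to0$ and $\Sigma>E$. Then the following are equivalent.
\begin{description}
\item[(1)] $H$ has a ground state.
\item[(2)] $H$ has a ground state with a finite expected number of bosons.
\item[(3)] The model is infrared regular.
\end{description}
If $\sigma$ has compact support, they are also equivalent to
\begin{description}
\item[(4)] $\displaystyle\int_\BR G(x,0)^2\ab{x}^{-1}dx<\infty$.
\end{description}
\end{theorem}

\section{Explicit criteria and optimality}
\subsection{Short range and long range masses}
\begin{proposition}\label{old}
\begin{description}
\item[(1)] If $\int v_+(x)\ab{x}^{-1}dx<\infty$ and $\alpha\ne0$, then $H$ has no ground state.
\item[(2)] If $\sigma$ is localized, $v\ge0$ and $\liminf_{|x|\to\infty}|x|^2v(x)>0$, then the model is infrared regular.
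\end{description}
\end{proposition}
\proof
By Proposition \ref{heat} (1) the kernel of $h_0^{-1}$ is comparable to $|x-y|^{-1}$.

(1) Let $\xi=p_1(\cdot,0)$ and $g=h^{-1}\xi$. Let $\zeta$ be the indicator function of $\{R\le|x|\le2R\}$ with $R\ge1$. Jensen's inequality in the Feynman--Kac formula gives the well-known bound (compare \cite{GH})
$$(\zeta,g)\ge(\zeta,h_0^{-1}\xi)\exp\Big(-\frac{(h_0^{-1}\zeta,v_+h_0^{-1}\xi)}{(\zeta,h_0^{-1}\xi)}\Big).$$
We have $(\zeta,h_0^{-1}\xi)\ge C^{-1}R^2$, $h_0^{-1}\zeta\le CR^2$ and $h_0^{-1}\xi\le C\ab{x}^{-1}$. Hence $(\zeta,g)\ge C^{-1}R^2$. By the Schwarz inequality every dyadic shell contributes at least $C^{-1}$ to $\int g^2\ab{x}^{-1}dx$. Since $G(\cdot,0)\ge g$, the claim follows from Proposition \ref{green} (2) and Theorem \ref{absence}.

(2) Let $g=h^{-1}\theta_0$. Then $g\le h_0^{-1}\theta_0\le C\ab{x}^{-1}$. Test the equation $(h+s)f=\theta_0$ against $c\min(1,nf/c)$. The gradient term is nonnegative. Letting $n\to\infty$ and $s\downarrow0$ we get $\int cvg\,dx\le\int c\theta_0\,dx$. Therefore $\int g^2\ab{x}^{-1}dx\le C\int g\ab{x}^{-2}dx<\infty$, and Proposition \ref{green} (1) applies.
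\qed

\subsection{Borderline masses}
The next proof is a three-dimensional analogue of the asymptotic integration of Hartman and Wintner \cite{HW}.

\begin{theorem}\label{explicit}
Let $\Lambda=1$ and let $\sigma$ be localized. Suppose $|v(x)|\le\varepsilon(|x|)|x|^{-2}$, where $\varepsilon$ is bounded and nonincreasing, and $\int_1^\infty\varepsilon(r)^2dr/r<\infty$. Put
$$M(r)=\frac1{4\pi}\int_{|y|<r}\frac{v(y)}{|y|}\,dy .$$
Then the model is infrared regular if and only if $\int_1^\infty e^{-2M(r)}dr/r<\infty$.
\end{theorem}
\proof
Write $r=|x|$ and $g=h^{-1}\theta_0$. By Proposition \ref{green} (1) it suffices to show that $g$ is comparable to $r^{-1}e^{-M(r)}$ for large $r$.

We may assume $\varepsilon(r)\ge1/\log(2+r)$. The mean $\delta(r)=r^{-1}\int_0^r\varepsilon(s)ds$ decreases to zero and satisfies $\varepsilon(r/2)\le2\delta(r)$. From $\delta(r)^2\le r^{-1}\int_0^r\varepsilon^2ds$ we get $\int_1^\infty\delta^2dr/r<\infty$. Define
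$$U(x)=-\frac1{4\pi}\int k(x,y)\frac{v(y)}{|y|}\,dy,\qquad k(x,y)=\frac{|x|}{|x-y|}.$$
Then $r\Delta(U/r)=v$. The quantity $|k-1_{\{|y|<r\}}|+r|\nabla_xk|$ is bounded by $C|y|/r$ for $|y|\le r/2$, by $Cr/|y|$ for $|y|\ge2r$, and by $Cr^2|x-y|^{-2}$ in between. Integrating against $\varepsilon(|y|)|y|^{-3}$ gives
\begin{equation}\label{U}
|U(x)+M(r)|+r|\nabla U(x)|\le C_0\,\delta(r).
\end{equation}
Put $b=2C_0^2+2$ and
$$Y(r)=b\int_1^rds\int_s^\infty\delta(t)^2t^{-2}dt,\qquad r\ge1 .$$
Then $0\le Y'\le b\delta^2/r$, so $Y$ is bounded, and $r\Delta(Y/r)=Y''=-b\delta^2/r^2$.

Let $w_-=r^{-1}e^U$ and $w_+=r^{-1}e^{U+Y}$. Both are comparable to $r^{-1}e^{-M(r)}$. Since $M(r)=o(\log r)$, we have $w_\pm=r^{-1+o(1)}$ and $|\nabla w_\pm|\le r^{-2+o(1)}$. We now use the identity
$$\Delta(r^{-1}e^F)=\big(r\Delta(F/r)+|\nabla F|^2\big)r^{-1}e^F.$$
Together with \eqref{U} and $\theta_0\le C\ab{x}^{-3-\epsilon}$, it shows that for $r\ge R$, with $R$ large,
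\begin{align*}
(-\Delta+v)w_-&=-|\nabla U|^2w_-\le0,\\
(-\Delta+v)w_+&=\big(b\delta^2r^{-2}-|\nabla U+\nabla Y|^2\big)w_+\ge\delta^2r^{-2}w_+\ge\theta_0 .
\end{align*}

By \eqref{coer} and \eqref{theta}, $g$ belongs to $\dot H^1=\{f\in L^6\mid\nabla f\in L^2\}$. It is continuous and positive, and solves $(-\Delta+v)g=\theta_0$. Choose $C\ge1$ with $C^{-1}w_-<g<Cw_+$ on $\{r=R\}$. The functions $(g-Cw_+)_+$ and $(C^{-1}w_--g)_+$, extended by zero to $\{r<R\}$, belong to $\dot H^1$. The form $q$ and the bound \eqref{coer} extend to $\dot H^1$ by Hardy's inequality. Testing the two differential inequalities shows that $q\le0$ on both functions, so both vanish. Thus $C^{-1}w_-\le g\le Cw_+$ for $r\ge R$.
\qed

\begin{example}{\rm
Let $\Lambda=1$, $\sigma$ localized, $\alpha\ne0$, $\Sigma>E$, and
$$v(x)=\frac\lambda{\ab{x}^2\log^s(2+|x|)},\qquad\lambda,s>0.$$
None of these masses is covered by \cite{GHPS2,GHPS3}. For $s=1$ we have $M(r)=\lambda\log\log r+O(1)$, so $H$ has a ground state if and only if $\lambda>1/2$. For $s>1$ there is no ground state. For $s<1$ there is one. In the range $s\le1/2$ this follows from the case $s=3/4$ by monotonicity in $v$.
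}\end{example}

\subsection{Optimality of the binding threshold}
We now show that infrared regularity and $\Sigma>E$ do not imply the existence of a ground state. In the example, massive shells screen the charge at the origin, but the tail of the particle density reaches very large massless regions between the shells.

\begin{theorem}\label{optimal}
Let $\Lambda=1$ and $m>0$, and let $I\subset(0,m^2/8)$ be a nonempty open interval. Let $\chi=1$ and $\sigma=\rho\,dx$, where $\rho$ is bounded, radial and supported in the unit ball. Then there are a bounded compactly supported $V$, a coupling constant $\alpha\ne0$, and a mass term $0\le v\le m^2$ with $v_\infty=m^2$, such that the model is infrared regular, $\Sigma-E\in I$, and $H$ has no ground state.
\end{theorem}
\proof
Fix $e_0\in I$ and a square well $V\le0$ for which the lowest eigenvalue of $\hp$ is $-e_0$. Choose $\alpha<0$ so small that $d=\frac{\alpha^2}2\|(-\Delta)^{-1/2}\rho\|^2$ satisfies $[e_0-d,e_0+d]\subset I$. For every $v\ge0$, \eqref{lower} and trial vectors without bosons give
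$$-e_0-d\le E\le-e_0,\qquad-d\le\Sigma\le0 .$$
So $\Sigma-E\in I$. Choose $\gamma>0$ and $\beta$ with $e_0+d<\gamma^2/2$ and $4\gamma<\beta<2m$. Starting from a large $R_1$, define
$$S_n=R_n^2,\qquad R_{n+1}=\exp(e^{\beta S_n}).$$
Let $v=m^2$ on the shells $R_n\le|x|\le S_n$, and $v=0$ elsewhere.

{\it Infrared regularity.} The function $h^{-1}\rho=f(r)/r$ is radial. For $r\ge1$ we have $0\le f\le1/(4\pi)$ and $f''=vf$. Thus $f$ is convex and bounded, hence nonincreasing. Solving the equation on $[R_n,S_n]$ gives $f(R_n)\ge f(S_n)\cosh m(S_n-R_n)$. Therefore
$$\int_{S_n}^{S_{n+1}}f^2\,\frac{dr}r\le e^{-2m(S_n-R_n)}\log S_{n+1}=2e^{-2m(S_n-R_n)+\beta S_n}.$$
This is summable, since $\beta<2m$. By Lemma \ref{static} the model is infrared regular.

{\it Lower bound on the particle density.} Suppose that $H$ has a ground state, and use the notation of Section 4. We now use a second notion of positivity, familiar from Fr\"ohlich's work \cite{Fro}. Write $\Phi\succeq0$ if every $j$-boson wave function $\Phi^{(j)}(X,x_1,\dots,x_j)$ is nonnegative. Since $u_X\ge0$ and $\alpha<0$, both $e^{-sH_0}$ and $-\alpha\phi(u_X)$ preserve this cone. The Dyson series converges because $\phi(u_X)$ is bounded relative to $\hf^{1/2}$. It gives $e^{-sH}\Phi\succeq e^{-sH_0}\Phi\succeq0$ for $\Phi\succeq0$. Hence $\eta_t\succeq0$ and $\psi\succeq0$. Using $V\le0$, we get
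$$n_t\ge\psi^{(0)}\eta_t^{(0)},\qquad\eta_{t+s}^{(0)}\ge e^{sE}e^{s\Delta/2}\eta_t^{(0)} .$$

Since $(\varphi,\psi^{(0)})=\|\psi\|^2>0$, there are $r_0$ and $T_0\ge1$ with $\int_{|X|\le r_0}\eta_t^{(0)}dX\ge C^{-1}$ for $t\ge T_0$. Take $s=S_n/\gamma$ and $T_n=T_0+s$. For $|X|\le S_n+3$ and $t\ge T_n$ we obtain
$$\eta_t^{(0)}(X)\ge C^{-1}s^{-3/2}\exp\Big(-(e_0+d)s-\frac{(S_n+3+r_0)^2}{2s}\Big)\ge C^{-1}e^{-\gamma S_n},$$
with $C$ independent of $n$. Letting $t\to\infty$ gives the same bound for $\psi^{(0)}$. So $n_t(X)\ge C^{-1}e^{-2\gamma S_n}$ for these $X$ and $t$.

{\it The contradiction.} Let $\xi_n$ be the indicator function of $\{S_n+1\le|x|\le S_n+2\}$. The last bound gives $e^{-h}\Theta_t\ge C^{-1}e^{-2\gamma S_n}e^{-2h}\xi_n$ for $t\ge T_n$. By Lemma \ref{key},
$$\|\omega^{-3/2}e^{-T_n\omega-2h}\xi_n\|\le Ce^{2\gamma S_n}.$$
Moreover $1-e^{-T_n\omega-2h}\le C(T_n\omega)^{1/2}$, and $T_n^{1/2}\|\omega^{-1}\xi_n\|$ is polynomially bounded in $S_n$ by \eqref{SH}. Hence
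\begin{equation}\label{up}
\|\omega^{-3/2}\xi_n\|^2\le Ce^{4\gamma S_n}.
\end{equation}

On the other hand $h^{-1}\xi_n=F(r)/r$, where $F\ge0$ and $-F''=r\xi_n$ on $(S_n,R_{n+1})$. Comparison with the Dirichlet problem on this interval gives, for $S_n+2\le r\le R_{n+1}/2$,
$$F(r)\ge\int_{S_n+1}^{S_n+2}\frac{(s-S_n)(R_{n+1}-r)}{R_{n+1}-S_n}\,s\,ds\ge\frac12 .$$
By Lemma \ref{static},
$$\|\omega^{-3/2}\xi_n\|^2\ge C^{-1}\log\frac{R_{n+1}}{2S_n+4}\ge C^{-1}e^{\beta S_n}.$$
Since $\beta>4\gamma$, this contradicts \eqref{up} for large $n$.
\qed

\end{document}
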